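\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bH{{\mathbb H}}
\newcommand\sA{{\mathscr A}}
\newcommand\sE{{\mathscr E}}
\newcommand\sF{{\mathscr F}}
\newcommand\sR{{\mathscr R}}
\newcommand\bu{{\mathbf u}}
\newcommand\bc{{\mathbf c}}
\newcommand\by{{\mathbf y}}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\sh{^{\sharp}}
\newcommand\im{\operatorname{Im}}
\newcommand\SD{\mathrm{SD}}

\begin{document}

\title[Dirac operators with singular potentials]{Inverse spectral
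problems for Dirac operators with measure and distributional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all pairs of spectra of Dirac operators on $(0,1)$ whose
potentials consist of a summable family of point interactions, an
integrable function, and a distribution with Fourier coefficients in
$\ell_r$, $r<\infty$. The potential is recovered from two spectra, or
from one spectrum and the norming constants. For arbitrary finite
measures the same description fails in both directions, and we replace
it by a criterion based on the Krein equation.
\end{abstract}

\maketitle

\section{Introduction}

This article determines which sequences are the spectra of Dirac
operators on a finite interval when the potential is more singular than
an integrable function. The operators come from the expression
\[
 \ell_Q=B\frac d{dx}+Q,\qquad
 B=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
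 Q=\begin{pmatrix}q_1&q_2\\q_2&-q_1\end{pmatrix},
\]
with real $q_1,q_2$. We identify $Q$ with $q:=q_2+iq_1$. For $j=1,2$,
let $\sA_j$ be the realisation of $\ell_Q$ in
$\bH=L_2((0,1),\bC^2)$ under the conditions $u_2(0)=u_j(1)=0$;
Section~\ref{s:2} explains its meaning for singular $q$. The eigenvalues
of $\sA_1$ and $\sA_2$ are denoted by $\la_n$ and $\mu_n$, $n\in\bZ$.

Continuous potentials were recovered from two spectra in~\cite{GD}.
Albeverio, Hryniv, and Mykytyuk~\cite{AHM} proved that, for
$1\le p<\infty$, real sequences with $\la_{n-1}<\mu_n<\la_n$ are the
spectra for some, necessarily unique, $q\in L_p(0,1)$ if and only if
\begin{equation}\label{as}
 \la_n=\pi(n+\tfrac12)+e_n(g_1),\qquad \mu_n=\pi n+e_n(g_2)
\end{equation}
with $g_1,g_2\in L_p(0,1)$, where $e_n$ is the $n$-th Fourier
coefficient. Later work extended this to matrix potentials~\cite{MP,Pu}
and established uniform stability in $L_2$~\cite{Hr}. Related results on
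the half-line can be found in~\cite{BG,Sa}.

Less is known beyond $L_1$. Zeng~\cite{Ze} defined Dirac operators with
measure potentials, showed that their de Branges spaces are
Paley--Wiener spaces as sets, and studied the Gelfand--Levitan condition
for integrable kernels. Jumps of an impedance were recovered
in~\cite{Se}, and almost periodic zero sets of the kind produced by
point interactions were studied in~\cite{Fa}. Mityagin and
Siegl~\cite{MS} localised the spectrum and proved the Riesz basis
property for distributional potentials whose Fourier coefficients decay
like a power. Fourier--Lebesgue potentials also appear in the periodic
theory~\cite{KM}. We know of no characterisation of the spectra in any
of these singular classes.

We prove that $q$ and the $g_j$ in~\eqref{as} range over the same space
for a much larger family of spaces (Theorems~\ref{t:dir},
\ref{t:inv}, and~\ref{t:norm}). It includes the spaces $L_p$ and the
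following two cases, as well as their sums.
\begin{itemize}
\item Finite measures without singular continuous part. The interlacing
must now be uniform. The atoms may be large and may form a dense set.
\item Distributions with Fourier coefficients in $\ell_r$,
$1<r<\infty$. Thus \emph{every} interlacing pair with remainders in some
$\ell_r$, $r<\infty$, is the pair of spectra of a unique potential.
\end{itemize}
One would like the same statement for all finite measures. It is false:
both implications fail, with counterexamples built from the Cantor
measure (Theorem~\ref{t:cantor}). As a consequence, the uniform
stability of~\cite{Hr} does not extend to $p=1$
(Corollary~\ref{c:unst}). For the class of all finite measures we give a
necessary and sufficient condition (Theorem~\ref{t:crit}), which
includes solubility of the Krein equation and so is less explicit. We do
not claim that our spaces are the largest in which~\eqref{as} is a
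characterisation. Remainders that merely tend to zero are not covered.

The use of the Krein equation~\cite{Kr,De} and of an algebra of Fourier
coefficients follows~\cite{AHM}. In that paper the potential is the
trace of a kernel and the Krein equation is of Fredholm type; neither is
available in the presence of atoms. We use instead a continuous
Schur--Levinson recursion, run in both directions. The outcome is akin
to Baxter's theorem~\cite{Ba} on orthogonal polynomials. The obstruction
for general measures is the Wiener--Pitt phenomenon~\cite{WP}.

Section~\ref{s:2} introduces the spaces and the operators, and
Section~\ref{s:3} treats the direct problem. The Krein equation is
studied in Section~\ref{s:4} and applied to the inverse problem in
Section~\ref{s:5}. Section~\ref{s:6} contains the counterexamples. Two
appendices supply the harmonic analysis and the solubility of the Krein
equation.

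We write $\de_t$ for the unit mass at $t$, $\de:=\de_0$, and
\[
 \hat\om(\la):=\int e^{2i\la t}\,d\om(t),\qquad
 e_n(\om):=\hat\om(-\pi n).
\]
The complex conjugate of the reflection of $\om$ is $\om\sh$; its
transform is $\overline{\hat\om(\bar\la)}$. An interval may be open,
closed, half-open, or a single point, and $\chi_J$ is the indicator of
$J$. The open upper half-plane is $\bC_+$.

\section{Potentials and the Cauchy matrix}\label{s:2}

Let $\sF_r$ be the space of tempered distributions $f$ with finite norm
$\|\hat f\|_{L_r(\bR)}$. For a subgroup $\Gamma\subset\bR$, let
$\ell_1(\Gamma)$ be the space of finite atomic measures on $\Gamma$.

\begin{definition}
A \emph{regular space} is a direct sum $X=\ell_1(\Gamma)\oplus Y$, where
$\bZ\subset\Gamma\subset\bR$ and $Y$ is one of
\[
 L_p(\bR)\ \ (1\le p<\infty),\qquad \sF_r\ \ (1<r<\infty),\qquad
 L_1(\bR)+\sF_r\ \ (2<r<\infty).
\]
\end{definition}

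Throughout, $X$ is either a regular space or the space $M$ of all finite
measures. In the latter case $\Gamma=\bR$ and $Y$ consists of the
continuous measures. The atom of $\om\in X$ at $t$ is $\om\{t\}$. These
spaces have the following standard properties.
\begin{itemize}
\item[(X1)] Reflection, conjugation, and shifts by $\Gamma$ are
isometries of $X$. Convolution with a finite measure $\mu$ has norm at
most $\|\mu\|_M$ in $Y$. If $X$ is regular, $C_c^\infty(\bR)$ is dense
in $Y$.
\item[(X2)] Multiplication by $\chi_J$ is bounded in $X$, uniformly over
intervals $J$ (for $\sF_r$ this is M.~Riesz's theorem), and
$\|\chi_J\om\|\to0$ as $J$ decreases to the empty set. Hence
multiplication by $f\chi_J$, $f\in C^1$, has norm at most
$C(\sup_J|f|+\int_J|f'|)$.
\end{itemize}
We say that $\om$ is \emph{carried by} $J$ if $\chi_J\om=\om$, and that
it \emph{vanishes on} $J$ if $\chi_J\om=0$. The elements carried by $J$
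form the space $X(J)$, in which measures are dense.
\begin{itemize}
\item[(X3)] If $J$ is bounded, $\om\in X(J)$, and $\om'\in X(J')$, then
$\om*\om'\in X(J+J')$ and
\[
 \|\om*\om'\|\le C_J\|\om\|\,\|\om'\|,\qquad
 \sup_\bR|\hat\om|\le C_J\|\om\|.
\]
The atomic part of $\om*\om'$ is the convolution of the atomic parts.
\end{itemize}
We note two consequences. First, if $\om\in X[0,1]$, then $\hat\om$ is
bounded in every half-plane $\im\la\ge-c$, and
$e^{-2yt}\om\to\om\{0\}\de$ in $X$ as $y\to+\infty$. In particular,
\begin{equation}\label{lim}
 \hat\om(\la)\to\om\{0\}\quad\text{as }\im\la\to+\infty,
 \text{ uniformly in }\operatorname{Re}\la.
\end{equation}
Second, let $u$ be locally in $X$ and carried by $[0,\infty)$, with
$u\{0\}\ne0$. Then $u$ has a convolution inverse $u^{-1}$ of the same
kind. Indeed, write $u/u\{0\}=\de+u_1+u_2$ with $u_1\in X(0,\eps)$ small
and $u_2$ carried by $[\eps,\infty)$. The Neumann series converges on
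each $[0,L]$, because only terms with at most $L/\eps$ factors $u_2$
contribute there. The same holds for $(-\infty,0]$.

For an interval $J\subset(0,1)$ and measures $\ga_j\in X(0,1)$, put
\[
 \Lambda_n^J(\ga_1,\dots,\ga_n):=
 \int_{t_1>\dots>t_n,\ t_j\in J}\de_{t_1-t_2+\dots\pm t_n}\,
 d\ga_1(t_1)\cdots d\ga_n(t_n).
\]

\begin{lemma}\label{l:multi}
We have $\|\Lambda_n^J(\ga_1,\dots,\ga_n)\|\le C^n\prod_j\|\ga_j\|$,
with $C$ depending only on $X$. Hence $\Lambda_n^J$ extends by
continuity to all of $X(0,1)^n$.
\end{lemma}

\begin{proof}
Split each $\ga_j$ into its two or three components and expand. The
purely atomic term is estimated directly. Consider a term with a
continuous factor but no factor from $\sF_r$ with $r>2$. The total
variation of each factor is then controlled by its norm. Fix all
variables except that of one continuous factor $f$. The remaining
integral is a translate of $\chi_{J'}f$ or of its reflection, so (X2)
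and Minkowski's inequality give the bound.

Now let the term contain factors $f_j\in\sF_r$, $r>2$, which we may take
in $C_c^\infty(0,1)$. Fix the variables of all other factors. Up to a
unimodular factor, the transform of the remaining integral is a product
of blocks
\[
 \Phi(\xi)=\int_{y>t_1>\dots>t_l>x}\ \prod_{j=1}^l
 e^{\pm2i\xi t_j}f_j(t_j)\,dt,\qquad \xi\in\bR .
\]
By Minkowski's inequality it suffices to bound $\Phi$ in
$L_r\cap L_\infty$ by $C^l\prod\|f_j\|$. For $l=1$ use (X2) and (X3).
For $l\ge2$ fix $s\in(\frac12,\frac12+\frac1{2r})$ and put
$V_j(\xi):=\|e^{2i\xi t}f_j\|_{H^{s-1}}$. Since $s>\frac12$, the Sobolev
space $H^s$ embeds into the continuous functions and multiplies
$H^{s-1}$. So the operator $h\mapsto\int_x^{\,\cdot}e^{2i\xi t}f_jh\,dt$
has norm at most $CV_j(\xi)$ in $H^s(0,1)$, and
$|\Phi(\xi)|\le C^l\prod V_j(\pm\xi)$. The function $V_j^2$ is
comparable to the convolution of $|\hat f_j|^2\in L_{r/2}$ with
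$(1+|\xi|)^{2s-2}$. This kernel lies in $L_u$ for all $u\ge r/(r-1)$. By
Young's inequality, $V_j$ is bounded in $L_{2r}\cap L_\infty$ by
$C\|f_j\|$, which gives the claim.
\end{proof}

For $\ga\in X(0,1)$ write
$\Lambda_n^J:=\Lambda_n^J(\ga,\bar\ga,\ga,\dots)$ and set
\begin{gather*}
 a_J:=\de+\sum_{n\ge1}\Lambda^J_{2n},\qquad
 b_J:=\sum_{n\ge1}\Lambda^J_{2n-1},\\
 T_J:=\begin{pmatrix}a_J&b_J\\ b_J\sh&a_J\sh\end{pmatrix},\qquad
 k_J:=\prod_{t\in J}\bigl(1-|\ga\{t\}|^2\bigr).
\end{gather*}

\begin{theorem}\label{t:T}
The series converge in $X$. Their sums are bounded and continuous in
$\ga$, uniformly in $J$. Moreover:
\begin{itemize}
\item[(a)] $b_J$ is carried by $J$, and $a_J-\de$ by
$(J-J)\cap(0,\infty)$;
\item[(b)] $T_{J\cup J'}=T_{J'}*T_J$ if $J'$ adjoins $J$ on the right;
\item[(c)] $a_J*a_J\sh-b_J*b_J\sh=k_J\de$.
\end{itemize}
\end{theorem}

\begin{proof}
By (X2) and compactness, $(0,1)$ splits into $K<\infty$ points and open
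intervals such that $\ga$ has norm less than $\eps$ on each of the
intervals. Split the domain of integration accordingly. Each point
accounts for at most one variable, so Lemma~\ref{l:multi} gives
$\|\Lambda_n^J\|\le C_\eps(n+1)^K(C\eps)^n$. This holds uniformly in $J$
and near $\ga$, and proves the first assertions.

By continuity it suffices to check (a)--(c) for measures. Then (a)
follows by grouping consecutive terms of $t_1-t_2+\cdots$. The transform
$\hat T_J(\la)$ is the Picard series of the transfer matrix across $J$
of the system
\begin{equation}\label{sys}
 dz_1=e^{2i\la t}z_2(t-)\,d\ga,\qquad
 dz_2=e^{-2i\la t}z_1(t-)\,d\bar\ga .
\end{equation}
This gives (b). The system is trace-free, so the determinant changes
only at atoms, by the factors $1-|\ga\{t\}|^2$. This gives (c).
\end{proof}

Given $q\in X(0,1)$, let $\ga$ have the same continuous part as $q$ and
the atoms
\[
 \ga\{t\}=\frac{q\{t\}}{|q\{t\}|}\tanh|q\{t\}|.
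\]
This is a bijection of $X(0,1)$ onto the set of those $\ga$ whose atoms
all have modulus less than~$1$.

Suppose first that $q$ is a measure. As in~\cite{Ze}, where the
following reduction also appears, an atom at $t$ means the interface
condition $\bu(t)=e^{BQ\{t\}}\bu(t-)$. In the coordinates
$u_\mp:=u_1\mp iu_2$ the matrix $BQ$ becomes
$\left(\begin{smallmatrix}0&q\\ \bar q&0\end{smallmatrix}\right)$. So
$\ell_Q\bu=\la\bu$ reduces to~\eqref{sys}, and
\begin{equation}\label{U}
 \begin{pmatrix}e^{i\la x}u_-(x)\\ e^{-i\la x}u_+(x)\end{pmatrix}
 =k_J^{-1/2}\,\hat T_J(\la)
 \begin{pmatrix}u_-(0)\\u_+(0)\end{pmatrix},\qquad J=(0,x]\cap(0,1).
\end{equation}
For general $q\in X(0,1)$ we let \eqref{U} define the Cauchy matrix
$U(x,\la)$ through $\bu(x)=U(x,\la)\bu(0)$. The matrix $N(x):=U(x,0)$ is
real, bounded, and measurable, and $\det N=1$. We put
\[
 \ell_Q\bu:=BN(N^{-1}\bu)'
\]
for those $\bu$ for which $\by:=N^{-1}\bu$ is absolutely continuous. For
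measures this agrees with the meaning given above. By
Theorem~\ref{t:T}, $U(\cdot,\la)$ depends on $q\in X(0,1)$ continuously
in the uniform norm. Hence $U$ solves $\ell_QU=\la U$ for every $q$, and
our definition is the continuous extension of the classical one.

In terms of $\by$ the eigenvalue equation is the regular canonical
system $B\by'=\la N^{\mathrm t}N\by$. Therefore $\sA_1$ and $\sA_2$ are
selfadjoint and have simple discrete spectra~\cite{Re}.

An \emph{initial interval} is a nonempty interval $I\subset[0,1)$ of the
form $[0,x]$ or $[0,x)$. Put $\nu_I:=a_J+b_J$ with $J=I\setminus\{0\}$.
Then $\nu_I\in X(I)$ and $\nu_I\{0\}=1$. If $J$ adjoins $I$ on the
right, then
\begin{equation}\label{rec}
 \nu_{I\cup J}=a_J*\nu_I+b_J*\nu_I\sh .
\end{equation}
In particular, $\nu_{[0,x]}\{x\}=\ga\{x\}$ for $x>0$.

Let $\bc=(c_1,c_2)^{\mathrm t}$ and $(s_1,s_2)^{\mathrm t}$ be the
columns of $U$. Write $k:=k_{(0,1)}$, $\nu:=\nu_{[0,1)}$, and
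$\sigma:=a_{(0,1)}-b_{(0,1)}$. The functions
$\phi:=\sqrt k\,c_1(1,\cdot)$ and $\psi:=\sqrt k\,c_2(1,\cdot)$ have the
zeros $\la_n$ and $\mu_n$ respectively, and \eqref{U} yields
\begin{gather}
 \phi-i\psi=e^{-i\la}\hat\nu,\qquad
 \phi+i\psi=e^{i\la}\widehat{\nu\sh},\label{pp}\\
 \sqrt k\,e^{i\la}s_1(1,\la)=\hat\om_s(\la),\qquad
 \om_s:=\tfrac i2(\de_1*\sigma\sh-\sigma).\label{s1}
\end{gather}

\section{Direct spectral problem}\label{s:3}

\begin{definition}
The set $\SD(X)$ consists of the pairs of real sequences that
satisfy~\eqref{as} with $g_1,g_2\in X(0,1)$ and interlace uniformly:
\[
 \inf_n(\la_n-\mu_n)>0,\qquad \inf_n(\mu_n-\la_{n-1})>0 .
\]
\end{definition}

\begin{theorem}\label{t:dir}
Let $X$ be regular and $q\in X(0,1)$. Then the eigenvalues of $\sA_1$
and $\sA_2$ can be numbered so that they form an element of $\SD(X)$.
The norming constants $\alpha_n:=\|\bc(\cdot,\la_n)\|^{-2}$ satisfy
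$\inf\alpha_n>0$ and $\alpha_n=1+e_n(g)$ with $g\in X(0,1)$.
\end{theorem}

We work in the Banach algebra $\sE$ of sequences $\beta=(e_n(g))$ with
$g\in X[0,1)$, described in Appendix~\ref{a:A}. The number
$\langle\beta\rangle:=g\{0\}$ is the mean of $\beta$. The next three
lemmas hold for $X=M$ as well.

\begin{lemma}\label{l:hur}
Let $\om\in X[0,1]$ with $\om\{0\}\ne0$, and let $\eps>0$. Then
$|\hat\om|$ is bounded away from zero on the set of those $\la$ with
$\im\la\ge-1$ whose distance from the zeros of $\hat\om$ is at least
$\eps$. If $\hat\om$ has no zeros in $\bC_+$ and
$\inf_\bR|\hat\om|>0$, then $\inf_{\bC_+}|\hat\om|>0$.
\end{lemma}

\begin{proof}
The real translates of $\hat\om$ form a normal family, and
by~\eqref{lim} none of their limits vanishes identically. The first
claim follows from~\eqref{lim} and Hurwitz's theorem. In the second
case $\hat\om'$ is bounded near $\bR$, so the zeros stay at a positive
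distance from $\bC_+$.
\end{proof}

A real entire function $f$ is of \emph{class $S$} if
$e^{i\la}f(\la)=\hat\om(\la)$ for some $\om\in X[0,1]$ with
$\om\{0\}\neq0$. We call $\om\{0\}$ its \emph{leading coefficient}.
Reality of $f$ gives $\om\{1\}=\overline{\om\{0\}}$. By~\eqref{pp},
$\phi$ and $\psi$ are of class $S$ with leading coefficients $1/2$ and
$i/2$, like $\cos\la$ and $\sin\la$.

Two functions of class $S$ with the same zeros differ by a real constant
factor. Indeed, their quotient is $Ae^{c\la}$ with real $A$ and $c$, and
\eqref{lim} forces $c=0$.

\begin{lemma}\label{l:prod}
Let $f_0$ be $\cos\la$ or $\sin\la$, with zeros
$\zeta_n^0=\pi(n+\frac12)$ or $\pi n$. Let $\rho\in\sE$ be real, and let
$\varsigma$ and $C_\varsigma$ be as in case~{\rm(ii)} of
Proposition~\ref{p:cauchy}. Then $f:=f_0\exp C_\varsigma$ extends to a
function of class $S$ with the zeros $\zeta_n=\zeta_n^0+\rho_n$. Its
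leading coefficient is that of $f_0$ times $e^{i\langle\rho\rangle}$.
\end{lemma}

\begin{proof}
The function $\exp C_\varsigma$ is a convergent product of positive
multiples of the factors $(\zeta_n-\la)/(\zeta_n^0-\la)$. So $f$ is real
entire and has the stated zeros. Also,
\[
 \partial_y\log|f(x+iy)|=\sum_n\frac y{|x+iy-\zeta_n|^2}>0
 \qquad(y>0).
\]
By Proposition~\ref{p:cauchy}, for large $\im\la$ the function
$e^{i\la}f$ is the transform of an element of $X_{\exp}$ with the stated
atom at~$0$. It is therefore bounded there. Monotonicity and symmetry
give $|f(\la)|\le Ce^{|\im\la|}$ everywhere, and the last assertion of
that proposition applies.
\end{proof}

\begin{lemma}\label{l:phase}
For $q\in X(0,1)$, the function $\psi/\phi$ maps $\bC_+$ into itself,
and $\inf_{\bC_+}|\hat\nu|>0$. Put
\[
 \Theta(\la):=\la-\im\log\hat\nu(\la),\qquad\la\in\bR,
\]
where $\log\hat\nu$ vanishes at $i\infty$. Then $\Theta'$ lies between
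two positive constants. The eigenvalues are
$\la_n=\Theta^{-1}(\pi(n+\frac12))$ and $\mu_n=\Theta^{-1}(\pi n)$, and
they interlace uniformly.
\end{lemma}

\begin{proof}
Green's formula reads
\[
 \phi(\mu)\psi(\la)-\psi(\mu)\phi(\la)
 =k(\la-\mu)\int_0^1\bc(x,\mu)^{\mathrm t}\bc(x,\la)\,dx .
\]
With $\mu=\bar\la$ it gives $\im(\psi/\phi)>0$ in $\bC_+$, so $\hat\nu$
has no zeros there. With $\mu\to\la\in\bR$ it gives
\begin{equation}\label{green}
 \phi\dot\psi-\psi\dot\phi=k\|\bc(\cdot,\la)\|^2 .
\end{equation}
For real $\la$ the matrices $U(x,\la)$ are uniformly bounded and have
determinant~$1$. Hence $|\bc(x,\la)|$ and $|\hat\nu(\la)|$ lie between
two positive constants, and Lemma~\ref{l:hur} applies to $\nu$. Finally,
$\phi=|\hat\nu|\cos\Theta$ and $\psi=|\hat\nu|\sin\Theta$ on $\bR$, so
that $\Theta'=k\|\bc\|^2/|\hat\nu|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dir}]
Let $(f,\zeta_n,\zeta^0_n)$ be $(\phi,\la_n,\pi(n+\frac12))$ or
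$(\psi,\mu_n,\pi n)$, and put $\rho_n:=\zeta_n-\zeta_n^0$.

We first approximate $\rho$ uniformly by elements of $\sE$. For real
$\beta\in\sE$,
\[
 \log\hat\nu(\zeta^0+\beta)=\log\hat\nu(\zeta^0+\beta+iy_0)
 -i\int_0^{y_0}\frac{\hat\nu'}{\hat\nu}(\zeta^0+\beta+iy)\,dy .
\]
By Propositions~\ref{p:sub} and~\ref{p:wiener} the integrand is a
continuous $\sE$-valued function. For large $y_0$ the sequence
$\hat\nu(\zeta^0+\beta+iy_0)$ is close to $1$ in $\sE$. So the left-hand
side belongs to $\sE$. With $\tau:=1/\sup\Theta'$, the map
\[
 \beta\mapsto\beta-\tau\bigl(\Theta(\zeta^0+\beta)-\zeta^0\bigr)
 =(1-\tau)\beta+\tau\im\log\hat\nu(\zeta^0+\beta)
\]
therefore preserves the real part of $\sE$. It is a strict contraction
of real $\ell_\infty$ with fixed point $\rho$, and its iterates give the
approximation.

Take $\eps<1$ with $3\eps<\inf(\zeta_{n+1}-\zeta_n)$, and a real
$\beta\in\sE$ with $\|\beta-\rho\|_\infty<\eps/2$. Put $F:=e^{i\la}f$.
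By the residue theorem,
\[
 \rho-\beta=\frac1{2\pi i}\oint_{|z|=\eps}
 z\,\frac{F'(\zeta^0+\beta+z)}{F(\zeta^0+\beta+z)}\,dz .
\]
Lemma~\ref{l:hur} bounds the denominator away from zero. The same two
propositions now show that $\rho\in\sE$.

Comparing $f$ with the function of Lemma~\ref{l:prod}, we see that
$\langle\rho\rangle\in\pi\bZ$. Averaging the interlacing inequalities
shows that the means of the two remainders differ by at most $\pi/2$. So
they are equal, and a common shift of the index makes both zero. This
proves~\eqref{as}.

By~\eqref{green},
\begin{equation}\label{alpha}
 \alpha_n=-\frac k{\dot\phi(\la_n)\psi(\la_n)} .
\end{equation}
The denominator belongs to $\sE$ by Proposition~\ref{p:sub}, and its
modulus lies between two positive constants. Hence $(\alpha_n)\in\sE$
and $\inf\alpha_n>0$. The Weyl function $-s_1(1,\la)/c_1(1,\la)$ of
$\sA_1$ is a Nevanlinna function with spectral measure
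$\sum\alpha_n\de_{\la_n}$. By \eqref{s1} and \eqref{lim} it tends to $i$
at $i\infty$. Proposition~\ref{p:cauchy} now gives
$\langle\alpha\rangle=1$.
\end{proof}

\section{The Krein equation}\label{s:4}

In this section $X$ is regular or equal to $M$, and we omit the sign of
convolution. A \emph{weight} is a tempered distribution $w$, locally in
$X$, whose transform is a function with $0<c_0\le\hat w\le C_0$ on
$\bR$. Then $w\sh=w$, and
\begin{equation}\label{pos}
 c_0\sum_t|\om\{t\}|^2\le(w\om\om\sh)\{0\}\le C_0\sum_t|\om\{t\}|^2
\end{equation}
for every measure $\om$ with finite support. To see this, test
$w\om\om\sh$ against $h(t/\eps)$, where $h\in C_c^\infty$, $\hat h\ge0$,
$h(0)=1$, and let $\eps\to0$. Only atomic parts enter~\eqref{pos}, so it
holds for all compactly supported $\om\in X$ as well.

The \emph{Krein equation} on an initial interval $I$ is
\begin{equation}\label{K}
 \chi_I\cdot(w\om)=\de,\qquad \om\in X(I).
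\end{equation}
It involves only the part of $w$ on $(-1,1)$. In the computations below
we replace $w$ by that part.

Call $\nu\in X(I)$ a \emph{normalised solution} on $I$ if $\nu\{0\}=1$
and $w\nu$ vanishes on $I\setminus\{0\}$. For such $\nu$ the number
$\kappa:=(w\nu)\{0\}=(w\nu\nu\sh)\{0\}$ is positive, so $\nu/\kappa$
solves~\eqref{K}. Conversely, a solution of~\eqref{K} has a nonzero
atomic part, so $\om\{0\}>0$ by~\eqref{pos}, and it can be normalised.
With $I^+$ denoting the half-line to the right of $I$, we write
\begin{equation}\label{uv}
 w\nu=u\sh+v,\qquad u\in X[0,\infty),\quad u\{0\}=\kappa,\quad
 v\in X(I^+).
\end{equation}

Uniqueness does not follow from positivity alone, since $\om$ need not
be in $L_2$. The next argument is modelled on the Gohberg--Semencul
formula~\cite{GS}.

\begin{lemma}\label{l:uniq}
There is at most one normalised solution on $I$.
\end{lemma}

\begin{proof}
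Let $\nu$ be one. It suffices to show that $\om=0$ whenever
$\om\in X(I)$ and $w\om=\eta_-+\eta_+$, with $\eta_-$ carried by
$(-\infty,0)$ and $\eta_+$ by $I^+$. Computing $w\nu\om$ and
$w\nu\sh\om$ in two ways gives
\[
 \om u\sh-\nu\eta_-=\nu\eta_+-\om v,\qquad
 \om u-\nu\sh\eta_+=\nu\sh\eta_--\om v\sh .
\]
In the first identity the two sides are carried by $\bR\setminus I^+$
and $I^+$. In the second they are carried by $[0,\infty)$ and
$(-\infty,0)$. So all four expressions vanish, and
$\om(\nu u-\nu\sh v)=0$. The factor in brackets is carried by
$[0,\infty)$ and has the atom $\kappa$ at~$0$. It is thus invertible.
\end{proof}

Let $J\subset(0,1)$ be an interval and $R\in X(J)$. We consider two
equations for $\ga\in X(J)$, in which $a=a_J$ and $b=b_J$:
\begin{align}
 \chi_J\cdot(b-aR)&=0,\label{F}\\
 \chi_J\cdot(b-a\sh R)&=0.\label{Bk}
\end{align}

\begin{lemma}\label{l:small}
There is $\eps_0\in(0,\frac12)$, independent of $J$, such that for
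$\|R\|\le\eps_0$ each of \eqref{F} and \eqref{Bk} has exactly one
solution with $\|\ga\|\le2\eps_0$.
\end{lemma}

\begin{proof}
Equation~\eqref{F} reads $\ga=R+\chi_J\cdot[(a-\de)R-(b-\ga)]$. Here
$a-\de$ and $b-\ga$ start with terms of degree $2$ and $3$ in $\ga$. By
Lemma~\ref{l:multi}, the right-hand side is a contraction of the ball
$\|\ga\|\le2\eps_0$ if $\eps_0$ is small. Equation~\eqref{Bk} is treated
in the same way.
\end{proof}

In the next two lemmas $J$ adjoins the initial interval $I$ on the
right. All claims about carriers follow from (X3) and
Theorem~\ref{t:T}(a).

\begin{lemma}\label{l:fw}
Let $\nu$ be a normalised solution on $I$, and let $\ga$ solve~\eqref{F}
with $R=-\chi_J\cdot(vu^{-1})$. Then $\nu_1:=a\nu+b\nu\sh$ is a
normalised solution on $I\cup J$, and $k_J>0$.
\end{lemma}

\begin{proof}
We have $\nu_1\in X(I\cup J)$, $\nu_1\{0\}=1$, and $w\nu_1=u_1\sh+v_1$,
where
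\[
 u_1=a\sh u+b\sh v,\qquad v_1=av+bu=u(b+avu^{-1}).
\]
The last bracket is carried by $I^+$ and vanishes on $J$ by~\eqref{F}.
So $v_1$ is carried by $(I\cup J)^+$. Theorem~\ref{t:T}(c) gives
$au_1=k_Ju+b\sh v_1$, and $b\sh v_1$ is carried by $(0,\infty)$.
Multiplying by $a^{-1}$ shows that $u_1$ is carried by $[0,\infty)$ and
that $u_1\{0\}=k_J\kappa$. Thus $\nu_1$ is a normalised solution, and
therefore $k_J\kappa>0$.
\end{proof}

\begin{lemma}\label{l:bw}
Let $\nu\in X(I\cup J)$ with $\nu\{0\}=1$, and put
$R:=\chi_J\cdot(\nu(\nu\sh)^{-1})$. For $\ga\in X(J)$ with $k_J\ne0$ set
\[
 \nu_0:=k_J^{-1}(a\sh\nu-b\nu\sh),\qquad\text{so that}\quad
 \nu=a\nu_0+b\nu_0\sh .
\]
Then $\nu_0\in X(I)$ if and only if \eqref{Bk} holds, and in that case
$\nu_0\{0\}=1$. If moreover $\nu$ is a normalised solution on $I\cup J$,
then $\nu_0$ is a normalised solution on $I$.
\end{lemma}

\begin{proof}
We have $k_J\nu_0=\nu\sh\bigl(a\sh\nu(\nu\sh)^{-1}-b\bigr)$. Both
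$\nu\sh$ and its inverse are carried by $(-\infty,0]$. So $\nu_0$
vanishes on $I^+$ exactly when the bracket does. The bracket vanishes to
the right of $J$, and hence this condition is~\eqref{Bk}.

If it holds, $b\nu_0\sh$ is carried by $(0,\infty)$. Then
$\nu_0=a^{-1}(\nu-b\nu_0\sh)$ is carried by $[0,\infty)$ and has the
atom $1$ at~$0$. Finally, \eqref{uv} for $I\cup J$ gives
\[
 k_Jw\nu_0=(a\sh u\sh-bv\sh)+(a\sh v-bu).
\]
These two brackets are carried by $(-\infty,0]$ and $I^+$ respectively.
\end{proof}

\begin{theorem}\label{t:krein}
{\rm(a)} A potential $q\in X(0,1)$ is determined by $\nu_{[0,1)}$.

{\rm(b)} Let $w$ be a weight. There is $q\in X(0,1)$ whose $\nu_{[0,1)}$
is a normalised solution on $[0,1)$ if and only if \eqref{K} is soluble
on $[0,x)$ for every $x\in(0,1]$.
\end{theorem}

\begin{proof}
(a) Let two potentials have the same $\nu_{[0,1)}$, and let $x_0$ be the
least number such that they agree on $(x_0,1)$. Suppose $x_0>0$. If
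$x_0<1$, inverting~\eqref{rec} shows that they have the same
$\nu_{[0,x_0]}$, and hence the same atom at $x_0$. In either case they
have the same $\nu_{[0,x_0)}$. By Lemma~\ref{l:bw}, the restrictions of
both $\ga$'s to $J=(x,x_0)$ solve~\eqref{Bk} with the same $R$. For $x$
close to $x_0$, both restrictions and $R$ are small by (X2).
Lemma~\ref{l:small} shows that the restrictions coincide, contrary to
the choice of $x_0$.

(b) Necessity follows from Lemma~\ref{l:bw} with $I=[0,x)$ and
$J=[x,1)$. For sufficiency, call $x\in[0,1)$ \emph{good} if there is a
potential on $(0,x]$ whose $\nu_{[0,x]}$ is a normalised solution. The
point $0$ is good. If $x$ is good, Lemmas~\ref{l:small} and~\ref{l:fw}
with $J=(x,y]$ show that every $y>x$ close to $x$ is good. So the
supremum $x_0$ of the good points is positive and is not good.

Let $\nu$ be the normalised solution on $[0,x_0)$. Choose a good $x$ so
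close to $x_0$ that Lemma~\ref{l:small} applies to $J=(x,x_0)$ and the
$R$ of Lemma~\ref{l:bw}. We obtain $\ga\in X(J)$ and a normalised
solution $\nu_0$ on $[0,x]$. By Lemma~\ref{l:uniq}, $\nu_0$ is the
$\nu_{[0,x]}$ of the potential already found on $(0,x]$. Joining the two
pieces gives a potential on $(0,x_0)$ with $\nu_{[0,x_0)}=\nu$.

If $x_0<1$, apply Lemma~\ref{l:fw} with $J=\{x_0\}$. Here $a=\de$ and
$b=\ga$, so \eqref{F} has the solution $\ga=R$. The inequality $k_J>0$
says that $|\ga\{x_0\}|<1$. Then $x_0$ is good, a contradiction. Hence
$x_0=1$.
\end{proof}

\section{Inverse spectral problem}\label{s:5}

We begin with a criterion that covers all finite measures.

\begin{theorem}\label{t:crit}
Let $X$ be regular or equal to $M$. Two increasing real sequences are
the spectra of $\sA_1$ and $\sA_2$ for some $q\in X(0,1)$ if and only if
there is $\nu\in X[0,1)$ with $\nu\{0\}=1$ such that
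\begin{itemize}
\item[(i)] $\inf_{\bC_+}|\hat\nu|>0$, and the sequences list the zeros
of the functions $\phi$ and $\psi$ defined by~\eqref{pp};
\item[(ii)] the distribution $w$ with $\hat w=|\hat\nu|^{-2}$ is locally
in $X$;
\item[(iii)] the Krein equation~\eqref{K} is soluble on $[0,x)$ for all
$x\in(0,1]$.
\end{itemize}
The sequences determine $\nu$ and $q$. If $X$ is regular, {\rm(ii)} and
{\rm(iii)} follow from~{\rm(i)}.
\end{theorem}

\begin{proof}
Under (i), $1/\hat\nu$ is bounded and analytic in $\bC_+$. It is
therefore the transform of a tempered distribution supported in
$[0,\infty)$, which must be $\nu^{-1}$. Thus $w*\nu=(\nu^{-1})\sh$. If
(ii) holds, then $w$ is a weight and $\nu$ is a normalised solution on
$[0,1)$. If (iii) holds too, Theorem~\ref{t:krein} and
Lemma~\ref{l:uniq} give a potential with $\nu_{[0,1)}=\nu$. It has the
prescribed spectra.

Conversely, let $q\in X(0,1)$ and $\nu=\nu_{[0,1)}$.
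Lemma~\ref{l:phase} gives (i). By Theorem~\ref{t:T}(c),
$\sigma*\nu\sh+\sigma\sh*\nu=2k\de$. Hence
$2kw=\sigma*\nu^{-1}+(\sigma*\nu^{-1})\sh$, which gives (ii).
Theorem~\ref{t:krein}(b) gives (iii).

The zeros and the leading coefficients determine $\phi$ and $\psi$,
hence $\nu$, and hence $q$ by Theorem~\ref{t:krein}(a). The last
assertion follows from Proposition~\ref{p:wiener}(b), applied to
$\nu*\nu\sh$, and from Theorem~\ref{t:B}.
\end{proof}

The main result now follows.

\begin{theorem}\label{t:inv}
Let $X$ be regular. The map that sends $q$ to the spectra of $\sA_1$ and
$\sA_2$ is a bijection of $X(0,1)$ onto $\SD(X)$.
\end{theorem}

\begin{proof}
In view of Theorems~\ref{t:dir} and~\ref{t:crit}, it remains to verify
(i) for an element of $\SD(X)$. Lemma~\ref{l:prod} gives functions
\[
 \phi=\cos\la\,\exp C_{\varsigma_1},\qquad
 \psi=\sin\la\,\exp C_{\varsigma_2}
\]
of class $S$, with zeros $\la_n$ and $\mu_n$ and leading coefficients
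$1/2$ and $i/2$. Then $e^{i\la}(\phi-i\psi)=\hat\nu$ with
$\nu\in X[0,1]$, $\nu\{0\}=1$, and $\nu\{1\}=0$.

In $\bC_+$, $\arg\tan\la$ is $\pi$ times the harmonic measure of
$\bigcup(\pi n-\frac\pi2,\pi n)$, and $\im C_{\varsigma_j}$ is the
Poisson integral of $\pi\varsigma_j$. Adding these, we find that
$\arg(\psi/\phi)$ is $\pi$ times the harmonic measure of
$\bigcup(\la_{n-1},\mu_n)$. So $\im(\psi/\phi)>0$, and $\hat\nu$ has no
zeros in $\bC_+$.

By uniform interlacing there is $\eps>0$ such that every real point is
at distance at least $\eps$ from all the $\la_n$ or from all the
$\mu_n$. Lemma~\ref{l:hur} gives $\inf_\bR(\phi^2+\psi^2)>0$, and then
$\inf_{\bC_+}|\hat\nu|>0$.
\end{proof}

The reconstruction thus passes from the spectra to $\phi$ and $\psi$,
then to $\nu$ and $w$, and then to the solutions of~\eqref{K}. These
give $\ga$ locally through the contractions of Lemma~\ref{l:small}.

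If $\Gamma=\bZ$, the remainders tend to zero, so strict interlacing is
automatically uniform. The choice $Y=L_p$ then returns the theorem
of~\cite{AHM}. The choices $X=\ell_1(\bR)\oplus L_1$ and
$X=\ell_1(\bZ)\oplus\sF_r$ give the two cases announced in the
introduction.

\begin{corollary}
{\rm(a)} Two real sequences are the spectra for a finite measure $q$ on
$(0,1)$ without singular continuous part if and only if, suitably
numbered, they interlace uniformly and satisfy~\eqref{as} with
$g_1,g_2$ measures of the same kind.

{\rm(b)} Let $1<r<\infty$. Two real sequences are the spectra for a
potential $q\in\sF_r(0,1)$, that is, one with $(e_n(q))\in\ell_r$, if
and only if, suitably numbered, they satisfy $\la_{n-1}<\mu_n<\la_n$ and
\[
 \bigl(\la_n-\pi(n+\tfrac12)\bigr)\in\ell_r,\qquad
 (\mu_n-\pi n)\in\ell_r .
\]
In both cases the potential is unique.
\end{corollary}

\begin{theorem}\label{t:norm}
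Let $X$ be regular. Real sequences $(\la_n)$ and $(\alpha_n)$ are the
eigenvalues, numbered as in Theorem~\ref{t:dir}, and the norming
constants of $\sA_1$ for some $q\in X(0,1)$ if and only if
$\inf(\la_{n+1}-\la_n)>0$, $\inf\alpha_n>0$, and
\[
 \la_n=\pi(n+\tfrac12)+e_n(g_1),\quad \alpha_n=1+e_n(g),\qquad
 g_1,g\in X(0,1).
\]
The potential is unique.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem~\ref{t:dir}. For sufficiency,
construct $\phi$ by Lemma~\ref{l:prod}. By Lemma~\ref{l:hur} and the
maximum principle for $(\la-\la_n)/\phi(\la)$, the numbers
$|\dot\phi(\la_n)|$ are bounded away from zero. So
$\beta_n:=\alpha_n^{-1}\dot\phi(\la_n)^{-2}$ defines an element of $\sE$
with $\inf\beta_n>0$. Put
\[
 \varsigma:=\sum_n\beta_n\de_{\la_n},\qquad
 \psi:=\phi\,C_\varsigma/\langle\beta\rangle .
\]
The zeros of $\phi$ cancel the poles of $C_\varsigma$, and
$|\psi(\la)|\le C(1+|\la|)^2e^{|\im\la|}$. By
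Proposition~\ref{p:cauchy}, $\psi$ is of class $S$ with leading
coefficient $i/2$.

Clearly $\im(\psi/\phi)>0$ in $\bC_+$. The values
$\psi(\la_n)=-\beta_n\dot\phi(\la_n)/\langle\beta\rangle$ are bounded
away from zero, and $\dot\psi$ is bounded on $\bR$. Together with
Lemma~\ref{l:hur} this gives $\inf_\bR(\phi^2+\psi^2)>0$. As in the
previous proof, $\phi$ and $\psi$ belong to a potential $q\in X(0,1)$.
By~\eqref{alpha} its norming constants are
$k\langle\beta\rangle\alpha_n$. They have mean $1$, as do the
$\alpha_n$, so $k\langle\beta\rangle=1$.

Any potential with the given data has this $\phi$. By~\eqref{alpha}, its
$\psi/\phi$ is a Nevanlinna function whose measure is a multiple of
$\varsigma$. Since it tends to $i$ at $i\infty$, it equals
$C_\varsigma/\langle\beta\rangle$. This determines $\nu$, and hence $q$.
\end{proof}

\section{Singular continuous potentials}\label{s:6}

In this section $X=M$, so $\sE$ is the algebra of Fourier--Stieltjes
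sequences. Let $m$ be the middle-third Cantor probability measure on
$[0,1]$. By symmetry, its coefficients $e_n(m)$ are real.

\begin{theorem}\label{t:cantor}
{\rm(a)} Put $\rho_n:=e_n(m)^2-e_n(m)^4$. The sequences
$\la_n=\pi(n+\frac12)+\rho_n$ and $\mu_n=\pi n$ form an element of
$\SD(M)$, but they are not the spectra for any $q\in M(0,1)$.

{\rm(b)} For all sufficiently large $A>0$, the spectra for $q=Am$ do not
form an element of $\SD(M)$ under any numbering.
\end{theorem}

Both parts rest on the following lemma. Its proof uses generalised
characters in the manner of \v Sre\u\i der~\cite{Sr}; compare
also~\cite{HKKR}. Write $\epsilon_n(x):=e^{2\pi inx}$.

\begin{lemma}\label{l:gen}
Let $\sR$ be a weak-$*$ continuous function on the unit ball of
$L_\infty(m)$. Suppose that $\sR(t)=\sum_jc_jt^j$ for small positive
constants $t$, and that $(\sR(\epsilon_n))_{n\in\bZ}\in\sE$. Then
$\sum|c_j|<\infty$.
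\end{lemma}

\begin{proof}
Let $\sR(\epsilon_n)=\int\epsilon_n\,dg$ with $g$ a finite measure. Let
$P$ be the weak-$*$ closure of $\{(\epsilon_n,\epsilon_n)\}$ in
$L_\infty(m)\times L_\infty(|g|)$. Multiplication is separately weak-$*$
continuous, so $P$ is closed under products. It is also closed under
conjugation, and $\sR(f)=\int h\,dg$ for $(f,h)\in P$.

The measure $m$ is invariant and mixing for $x\mapsto3x\bmod1$. Hence
$\epsilon_{3^j}$ converges weak-$*$ in $L_\infty(m)$ to the constant
\[
 z=\int\epsilon_1\,dm=-\prod_{j\ge1}\cos(2\pi3^{-j})\in(0,1).
\]
By compactness $(z,h)\in P$ for some $h$, and so
$(z^{2l},|h|^{2l})\in P$ for all $l\ge1$. Let $\tau$ be the image of $g$
under $|h|^2$. For all $l\ge l_0$, with $l_0$ large,
\[
 \int_{[0,1]}s^l\,d\tau(s)=\sR(z^{2l})=\sum_jc_j(z^{2j})^l .
\]
The finite measures $s^{l_0}\tau$ and $\sum c_jz^{2jl_0}\de_{z^{2j}}$
thus have the same moments, so they are equal. Hence
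$c_j=\tau\{z^{2j}\}$ and $\sum|c_j|\le\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cantor}]
(a) We have $0\le\rho_n\le\frac14$, and $\rho$ is the sequence of
coefficients of a continuous measure of norm at most $2$. So the pair
lies in $\SD(M)$. Suppose it belongs to some $q\in M(0,1)$. Then
$\psi=\sin\la$. Since $\det U=1$, we have
$c_2(1,\la_n)s_1(1,\la_n)=-1$, and \eqref{s1} turns this into
\begin{equation}\label{sec}
 \frac1{\cos\rho_n}=ik^{-1}e^{-i\rho_n}\hat\om_s(\la_n).
\end{equation}
By Proposition~\ref{p:sub}, $1/\cos\rho\in\sE$. Apply Lemma~\ref{l:gen}
to $\sR(f)=1/\cos(t^2-t^4)$, where $t=\operatorname{Re}\int f\,dm$. It
shows that the Taylor series of $1/\cos(t^2-t^4)$ converges in the unit
disc. But $t^2-t^4$ takes the value $-\pi/2$ on the segment from $0$ to
$i$, a contradiction.

(b) For $f$ in the unit ball of $L_\infty(m)$, let $\nu_f$ and
$\Theta_f$ belong to $q=Afm$. Each term of the series for
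$\hat\nu_f(\la)$ is weak-$*$ continuous in $f$. It is dominated by the
corresponding term of $\hat\nu_1(i\im\la)$. So $\hat\nu_f$ depends
continuously on $f$, locally uniformly in $\la$, and \eqref{lim} is
uniform in $f$. Hence $\Theta_f(\la)$ is weak-$*$ continuous in $f$, and
by monotonicity so is
\[
 \sR_\theta(f):=\Theta_f^{-1}(\theta)-\theta .
\]
Since $\hat\nu_{\epsilon_n}(\la)=\hat\nu_1(\la+\pi n)$, we get for
$q=Am$
\[
 \sR_{\pi/2}(\epsilon_n)=\la_n-\pi(n+\tfrac12),\qquad
 \sR_\pi(\epsilon_n)=\mu_{n+1}-\pi(n+1).
\]

Next let $\phi(t,\la)$ and $\psi(t,\la)$ belong to $q=tm$. They are the
values at $x=1$ of the solution of
\[
 dc_1=tc_1\,dm-\la c_2\,dx,\quad dc_2=-tc_2\,dm+\la c_1\,dx,\qquad
 \bc(0)=(1,0)^{\mathrm t}.
\]
They are therefore entire in $(t,\la)$ and have no common zero.
Moreover, $\phi$ is even in $\la$, and $\phi(t,0)=e^t$. The eigenvalues
$\la_0(t)$ and $\mu_1(t)$ are analytic near $t=0$. If the spectra for
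$q=Am$ lie in $\SD(M)$, then Lemma~\ref{l:gen} shows that both Taylor
series converge for $|t|<A$.

Suppose this happens for arbitrarily large $A$. Then $\la_0$ and $\mu_1$
are entire, and $\phi(t,\la_0(t))=\psi(t,\mu_1(t))=0$ for all $t\in\bC$.
It follows that $\la_0\ne0$ and $\mu_1\ne\pm\la_0$ everywhere. By
Picard's theorem, $\mu_1/\la_0$ is constant. However,
$\hat\nu=1+t\hat m+O(t^2)$ gives
\[
 \la_0'(0)=\int\sin\pi x\,dm>0,\qquad
 \mu_1'(0)=\int\sin2\pi x\,dm=0,
\]
while $\mu_1(0)/\la_0(0)=2$. This is a contradiction.
\end{proof}

In $L_2$ the inverse map is uniformly stable on sets of data with
bounded remainders and uniformly separated eigenvalues~\cite{Hr}. In
$L_1$ it need not even be bounded on such sets. Related failures of norm
control are known for Wiener's lemma~\cite{Ni} and for the $SU(2)$
version of Baxter's theorem~\cite{AMO}.

\begin{corollary}\label{c:unst}
There are potentials $q^{(j)}\in L_1(0,1)$ with
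$\|q^{(j)}\|_{L_1}\to\infty$ whose spectra satisfy~\eqref{as} with
$g_2=0$, $\|g_1\|_{L_1}\le2$, and $0\le e_n(g_1)\le\frac14$ for all $n$.
\end{corollary}

\begin{proof}
Replace $\rho_n$ in Theorem~\ref{t:cantor}(a) by the Fej\'er means
$\rho_n^{(j)}=(1-|n|/j)_+\rho_n$, and let $q^{(j)}$ be the corresponding
potentials. We have $k=1$ and $\|\om_s\|\le\exp\|q^{(j)}\|_{L_1}$. If a
subsequence of the $q^{(j)}$ were bounded, then by~\eqref{sec} the
sequences $1/\cos\rho^{(j)}$ would be bounded in $\sE$ along it. By
weak-$*$ compactness their pointwise limit $1/\cos\rho$ would lie in
$\sE$, which was excluded above.
\end{proof}

\appendix

\section{Fourier coefficients of elements of $X$}\label{a:A}

Let $\sE:=\{(e_n(g))_{n\in\bZ}: g\in X[0,1)\}$, normed by $\|g\|$.
Cutting into pieces and shifting by integers shows that
$(e_n(\om))\in\sE$ for every compactly supported $\om\in X$. By
(X1)--(X3), $\sE$ is a unital Banach algebra in an equivalent norm. It
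is invariant under conjugation, reflection, and shifts of the index, and
it contains all rapidly decreasing sequences. The number
$\langle\beta\rangle=g\{0\}$ is the Ces\`aro mean of $\beta=(e_n(g))$.
By the Plancherel--P\'olya theorem and (X2), the coefficient sequences
of $\sF_r(0,1)$ are exactly the elements of $\ell_r$.

\begin{proposition}\label{p:sub}
For $\om\in X[0,1]$, $\theta\in\bR$, and $\beta\in\sE$, the sequence
$\hat\om(\pi n+\theta+\beta_n)$ belongs to $\sE$. It depends
continuously on $\beta$, and its norm is at most
$C_\theta e^{C\|\beta\|}\|\om\|$.
\end{proposition}

\begin{proof}
The sequence equals
$\sum_{l\ge0}\frac{(2i\beta_n)^l}{l!}\,e_{-n}(t^le^{2i\theta t}\om)$,
and $\|t^le^{2i\theta t}\om\|\le C_\theta\|\om\|$ by (X2).
\end{proof}

The next statement is a variant of the Wiener--Pitt theorem~\cite{WP}.

\begin{proposition}\label{p:wiener}
Let $X$ be regular.

{\rm(a)} If $\beta\in\sE$ and $\inf|\beta_n|>0$, then $1/\beta\in\sE$.

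{\rm(b)} If $\om\in X$ has compact support and $\inf_\bR|\hat\om|>0$,
then $1/\hat\om$ is the transform of a distribution that is locally in
$X$.
\end{proposition}

\begin{proof}
(b) Let $d$ be the atomic part of $\om$. The function $\hat d$ is almost
periodic, and $\hat\om-\hat d$ vanishes at infinity by (X1) and (X3). So
$\inf|\hat d|>0$. By Wiener's lemma for absolutely convergent almost
periodic series, $d$ is invertible in $\ell_1(\Gamma)$.

Write $\om=d+f+h$, where $h\in C_c^\infty$ and $f\in Y$ is small and
carried by a fixed bounded interval. The Neumann series gives an inverse
of $d+f$ in $X$. The difference $1/\hat\om-1/(\hat d+\hat f)$ is a
bounded multiple of $\hat h$. It is thus rapidly decreasing, and is the
transform of a smooth function.

(a) Repeat the argument on $\pi\bZ$ in place of $\bR$, with the Neumann
series taken in $\sE$.
\end{proof}

Let $X_{\exp}$ consist of those $\eta$ that are locally in $X$, are
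carried by $[0,\infty)$, and satisfy
$\|\chi_{[j,j+1)}\eta\|\le Ce^{Cj}$ for some $C$. It is a union of
Banach algebras with norms equivalent to
$\sum_je^{-yj}\|\chi_{[j,j+1)}\eta\|$, so it is closed under
exponentiation. For large $\im\la$ the transform $\hat\eta(\la)$ is
defined and bounded, and \eqref{lim} holds.

\begin{proposition}\label{p:cauchy}
Let $\rho,\beta\in\sE$ be real, $\zeta_n^0=\pi n+\theta$ with
$\theta\in\bR$, and $\zeta_n=\zeta_n^0+\rho_n$. Consider either
\begin{itemize}
\item[(i)] $\varsigma=\sum\beta_n\de_{\zeta_n}$ and
$\langle\varsigma\rangle:=\langle\beta\rangle$, or
\item[(ii)]
$\varsigma=\sum(\chi_{(-\infty,\zeta_n)}-\chi_{(-\infty,\zeta_n^0)})\,dt$
and $\langle\varsigma\rangle:=\langle\rho\rangle$.
\end{itemize}
Then for a unique real constant $c$ the function
\[
 C_\varsigma(\la):=c+\int\Bigl(\frac1{t-\la}-\frac t{1+t^2}\Bigr)
 d\varsigma(t)
\]
is, for large $\im\la$, the transform of an element of $X_{\exp}$ with
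the atom $i\langle\varsigma\rangle$ at~$0$.

Further, let $f$ be entire with $|f(\la)|\le C(1+|\la|)^2e^{|\im\la|}$.
If $e^{i\la}f=\hat\eta$ for large $\im\la$, where $\eta\in X_{\exp}$,
then $\eta\in X[0,1]$.
\end{proposition}

\begin{proof}
Put $h(s):=\int e^{-2its}\,d\varsigma(t)$, so that $\hat h=\pi\varsigma$
and $h\sh=h$. In the two cases, respectively,
\[
 e^{2i\theta s}h=\sum_{l\ge0}\frac{(-2is)^l}{l!}\,P(\beta\rho^l),\qquad
 e^{2i\theta s}h=\sum_{l\ge1}\frac{(-2is)^{l-1}}{l!}\,P(\rho^l).
\]
Here $P(\beta):=\sum\beta_ne^{-2\pi ins}$ is the periodic extension of
an element of $X[0,1)$ of norm at most $C\|\beta\|$, and its atom at $0$
is $\langle\beta\rangle$. Hence $h$ is locally in $X$,
$h\{0\}=\langle\varsigma\rangle$, and
$h_+:=\chi_{(0,\infty)}h\in X_{\exp}$.

The Cauchy integral grows at most polynomially in $|\la|$ and
$1/\im\la$. It therefore equals $i\hat F$ in $\bC_+$ for a tempered
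distribution $F$ supported in $[0,\infty)$. Its imaginary part has the
boundary value $\pi\varsigma$, so $F+F\sh=2h$. Thus $F-2h_+$ is
supported at $0$, and its transform is a polynomial. The Cauchy integral
is $o(y)$ at $\la=iy$, so this polynomial is a constant $c'$. The
identity $F+F\sh=2h$ gives $\operatorname{Re}c'=h\{0\}$, and we take
$c=\im c'$.

The last assertion follows from the Paley--Wiener--Schwartz theorem and
the uniqueness of the Laplace transform.
\end{proof}

\section{Solubility of the Krein equation}\label{a:B}

The atomic part of the next theorem is related to the known
inverse-closedness of algebras of difference operators with summable
coefficients~\cite{Bas,Ku}. We need bounds in $X(I)$, and we obtain them
by a direct count.

\begin{theorem}\label{t:B}
Let $X$ be regular, $w$ a weight, and $I$ an initial interval. Then the
operator $W\om:=\chi_I(w*\om)$ is invertible in $X(I)$.
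\end{theorem}

\begin{proof}
Write $\chi_{(-1,1)}w=d+f+h$, where $d$ is atomic, $f\in Y$ is small and
carried by $[-1,1]$, and $h\in C_c^\infty$. Let $W=W_d+W_f+W_h$ be the
corresponding splitting.

We first invert $W_d$. The operator $T:=1-W_d/C_0$ has the form
$T\om=\chi_I(g*\om)$ with $g\in\ell_1(\Gamma)$. By~\eqref{pos}, its norm
in $\ell_2(I)$ is at most $\varrho:=1-c_0/C_0$. Fix $\eps>0$ with
$\varrho+2\eps<1$. Write $g=g_0+g_1$, where $g_0$ has $L<\infty$ atoms
and $\|g_1\|<\eps$. Then
\[
 T=D+\sum_tg_1\{t\}S_t,\qquad D\om:=\chi_I(g_0*\om),\qquad
 S_t\om:=\chi_I(\de_t*\om).
\]
Expand $T^n$ into words in $D$ and the $S_t$. A word $V$ with $j$
letters $S_t$ has norm at most $(\varrho+\eps)^{n-j}$ in $\ell_2(I)$.
Sums of at most $n$ points from the support of $g_0$ take at most
$(n+1)^L$ values. Therefore
\[
 V\om=\sum_yv_y\cdot(\de_y*\om),
\]
with at most $(n+1)^L$ shifts $y\in\Gamma$. Each $v_y$ is a step
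function. Its break points are endpoints of $I$ shifted by partial sums
along the word, so there are at most $2(n+1)^{L+1}$ of them. Its values
are matrix entries of $V$ in $\ell_2(I)$, so their moduli are at most
$(\varrho+\eps)^{n-j}$. By (X1) and (X2), the norm of $V$ in $X(I)$ is
at most $C(n+1)^{2L+1}(\varrho+\eps)^{n-j}$. Summing over all words, we
obtain
\[
 \|T^n\|_{X(I)}\le C(n+1)^{2L+1}(\varrho+2\eps)^n .
\]
The same estimate holds in $L_2(I)$. So $W_d$ is inverted in both spaces
by the same Neumann series. By (X3), the same is true of
$W_1:=W_d+W_f$ if $f$ is small enough.

The operator $W_h$ maps bounded subsets of $X(I)$ to bounded subsets of
$C^2(\bar I)$, and hence is compact in $X(I)$. By the Fredholm
alternative it remains to show that $W$ is injective. If $W\om=0$, then
$\om=-W_1^{-1}W_h\om\in L_2(I)$. In $L_2(I)$ we have $W\ge c_0$ by
Plancherel's theorem, and so $\om=0$.
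\end{proof}

\end{document}
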